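\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Schubert calculus for almost decomposable flags]{Schubert Calculus for
Almost Decomposable Flags in a Finite Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three Schubert varieties in a finite factor are known to intersect when the
corresponding Littlewood--Richardson coefficient equals one. When it equals two,
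they can be disjoint, because there are operators without invariant projections.
We determine all Schubert problems which are solvable for every triple of almost
decomposable flags. These are the flags which satisfy property $\Gamma$ in the
rank metric. They include the flags defined over the algebraic crossed product
of an action of an amenable group, and in particular those obtained from weighted
rotations without invariant projections. A problem is always solvable precisely
when it belongs to a certain polyhedron and the smallest face containing it is
rigid. For nonzero coefficients, this says that the invariant subspace problem
is the only obstruction. In particular, infinitely many problems with coefficient
greater than one have exact solutions for all such flags.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\A$ be a factor of type II$_1$, with trace normalized by $\tau(1)=n$. A
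\emph{flag} is a chain $\E=(E_i)_{i=0}^n$ of projections in $\A$ with
$\tau(E_i)=i$. For a set $I\subset\{1,\dots,n\}$ with $r$ elements, put
$\varphi_I(i)=|I\cap\{1,\dots,i\}|$. The Schubert variety $S(\E,I)$ consists of
the projections $P$ such that $\tau(P)=r$ and $\tau(P\wedge E_i)\ge\varphi_I(i)$
for all $i$. A \emph{solution} of the problem $(I,J,K)$ for three flags
$\E,\F,\G$ is an element of
\[
S(\E,I)\cap S(\F,J)\cap S(\G,K).
\]
For generic flags in $\C^n$, and when the codimensions add up to $r(n-r)$, the
number of solutions is the Littlewood--Richardson coefficient $c_{IJK}$. We set
$c_{IJK}=0$ for other codimensions. Bercovici, Collins, Dykema, Li, and Timotin
\cite{BCDLT} obtained the Horn inequalities in all finite factors from the
following result.

\begin{thm}\label{th:one}
If $c_{IJK}=1$, the problem $(I,J,K)$ has a solution for any three flags in any
factor of type {\rm II}$_1$.
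\end{thm}

Collins and Dykema \cite{CD} had asked whether this holds whenever $c_{IJK}>0$.
As shown in \cite[Section 7]{BCDLT}, the case $I=J=K=\{2,4,6\}$, $n=6$, already
contains the invariant subspace problem relative to $\A$. That problem was
recently answered in the negative by OpenAI \cite{OAI} for the hyperfinite
factor, and by Chan \cite[Theorem 1.1 and Section 2]{Chan} in the form below.

\begin{thm}\label{th:T}
Every {\rm II}$_1$ factor $\N$ with separable predual contains a quasinilpotent
operator $T$ whose only invariant projections in $\N$ are $0$ and $1$. One can
take $T=uf$, $f\in L^\infty(\mathbb T)$, in a copy of the crossed product of
$L^\infty(\mathbb T)$ by an irrational rotation implemented by $u$.
\end{thm}

It is tempting to conclude that larger problems with $c_{IJK}>1$ must fail as
well. We show that this is not so for a class of flags which contains the
counterexample, and we solve the intersection problem completely for that class.

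The projections of $\A$ carry the metric
$\rho(P,Q)=\tau(P\vee Q)-\tau(P\wedge Q)$. We call a family of projections
\emph{almost decomposable} if there are an abelian von Neumann subalgebra
$\mathcal D\subset\A$ and finite partitions of unity $(z_k^{(m)})_k$ in
$\mathcal D$, $m\ge1$, with the following properties:
\begin{enumerate}
\item $\max_k\tau(z_k^{(m)})\to0$ as $m\to\infty$;
\item for each $Q$ in the family, the $\rho$-distance from $Q$ to the projections
commuting with the $m$th partition tends to zero.
\end{enumerate}
Three flags are almost decomposable if their union is. This happens for all flags
defined over the algebraic crossed product of a free ergodic action of an
infinite amenable group, and more generally of an action which is not strongly
ergodic; see Section 3.

To state the criterion, call the $3n-3$ projections $E_i,F_i,G_i$, $0<i<n$, the
\emph{steps}, and label them $Q_s$. The \emph{profile} of a projection $P$ is the
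vector $d(P)\in\mathbb R^{3n-2}$ with
\[
d(P)_0=\tau(P),\qquad d(P)_s=\tau(P\wedge Q_s).
\]
Subspaces of $\C^n$ have profiles defined by dimensions. Write $x\preceq y$ if
$x_0=y_0$ and $x_s\le y_s$ for all steps. Thus $P$ is a solution exactly when
\[
\varphi_{IJK}:=(r;\varphi_I,\varphi_J,\varphi_K)\preceq d(P).
\]
Let $\Pi_n$ be the polyhedron of all $x$ such that $x\preceq y$ for some convex
combination $y$ of the vectors $\varphi_{IJK}$ with $c_{IJK}=1$, where
$0\le r\le n$. It contains $\varphi_{IJK}$ whenever $c_{IJK}>0$.

Consider a face $\Phi$ of $\Pi_n$, possibly $\Pi_n$ itself, and generic flags in
$\C^n$. The subspaces with profile in $\Phi$ form a lattice. Choose a maximal
chain in this lattice. Each of its successive quotients carries three partial
flags, induced by those steps whose coordinate is bounded below on $\Phi$. We say
that $\Phi$ is \emph{rigid} if each of these configurations is isomorphic to all
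its small deformations.

\begin{thm}\label{th:main}
For subsets $I,J,K\subset\{1,\dots,n\}$ of equal cardinality, the following are
equivalent.
\begin{enumerate}
\item The vector $\varphi_{IJK}$ belongs to $\Pi_n$, and the smallest face
containing it is rigid.
\item In every {\rm II}$_1$ factor, the problem $(I,J,K)$ has a solution for all
almost decomposable flags.
\item In some {\rm II}$_1$ factor with separable predual, the problem $(I,J,K)$
has a solution for all almost decomposable flags.
\end{enumerate}
\end{thm}

When $c_{IJK}>0$, condition (1) fails only if a part of the classical problem
consists in selecting $j$ out of $k$ members of a one-parameter family, with
$0<j<k$ (Proposition \ref{pr:iso}). This is the selection of eigenvalues which
determines an invariant subspace. The next result shows both behaviors in a
single family. Its smallest members are $\{2,4,6\}$, which fails, and
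$\{3,5,7,9,11\}$, which does not.

\begin{cor}\label{cor:family}
Let $r\ge3$ and $k\ge1$ be integers with $k(r-1)$ even, and set
\[
n=r+\tfrac32k(r-1),\qquad I=J=K=\{n-(k+1)j:0\le j<r\}.
\]
Then $c_{IJK}>1$. If $r\ge4$, there is a solution for all almost decomposable
flags in every {\rm II}$_1$ factor. If $r=3$, every {\rm II}$_1$ factor with
separable predual contains almost decomposable flags with no solution.
\end{cor}

Theorem \ref{th:main} falls short of settling the question for arbitrary flags.
It gives a necessary condition in that generality. We do not know whether a
problem with $c_{IJK}>1$ satisfying (1) is solvable for all flags, and we do not
settle the approximate property AP$_n$ of \cite{CD}.

The paper is arranged as follows. Section 1 collects the finite dimensional
facts. In Section 2 we show how to extract, from a projection with roughly the
right profile, a subprojection with an exactly prescribed one. Section 3
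establishes a convexity property of profiles, which is enough for the interior
points of $\Pi_n$. The boundary points are the main difficulty, because there is
no room to absorb an error. They are treated in Section 4. The necessity of (1)
is proved in Section 5, and Section 6 contains examples.

Several ingredients have earlier sources. The relation between extreme points and
the coefficient one is due to Belkale \cite{Bel}. The polyhedron $\Pi_n$ is a
variant of the Harder--Narasimhan polytope of \cite{BKT}, studied as a Newton
polytope by Fei \cite{Fei}. Our analysis of its faces depends on Derksen and
Weyman \cite{DW2}. Almost decomposability is related to Elek's hyperfinite
families of modules \cite{Elek}, and is opposite in spirit to dimension expansion
\cite{Rei}. The rounding in Section 3 is the Shapley--Folkman argument, and the
algebra of inverses in Section 5 is a form of Schofield's universal localization.
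Reductions which can be applied to some problems with $c_{IJK}>1$ were given in
\cite{CD,BLT}.

\section{Weights and Stable Subquotients}

A \emph{weight} is a linear functional
\[
\theta(x)=\sum_s\theta_sx_s-\theta_0x_0,\qquad\theta_s\ge0,\ \theta_0\in\mathbb R.
\]
The step $s$ is \emph{active} if $\theta_s>0$. We write $\pi_\theta x$ for the
vector formed by $x_0$ and the active coordinates, and abbreviate $\theta(d(P))$
to $\theta(P)$. The following observation is used repeatedly:
\begin{equation}\label{eq:tight}
x\preceq y\ \text{ and }\ \theta(y)\le\theta(x)\quad\text{imply}\quad
\pi_\theta x=\pi_\theta y.
\end{equation}
If $U\le P$, we equip $P-U$ with the steps $((P\wedge Q_s)\vee U)-U$. By
modularity, the profile of $R-U$ relative to these steps is $d(R)-d(U)$ whenever
$U\le R\le P$. The same convention applies to subquotients of $\C^n$.

Let $V=\C^n$ be equipped with three generic flags. Here \emph{generic} refers to
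a dense Zariski open set which may be reduced finitely many times. We have
\[
\theta(M+M')+\theta(M\cap M')\ge\theta(M)+\theta(M'),
\]
so the subspaces which maximize $\theta$ form a lattice. Denote its least and
greatest elements by $V_-$ and $V_+$.

\begin{lem}\label{lem:generic}
We have $d(V_-)=\varphi_{I_0J_0K_0}$ with $c_{I_0J_0K_0}=1$. The flags induced on
$V/V_-$ and on $V_+/V_-$ can be assumed generic. Moreover, $\Pi_n$ is the set of
vectors dominated, in the order $\preceq$, by convex combinations of profiles of
subspaces of $V$.
\end{lem}

\begin{proof}
The profile of any subspace has the form $\varphi_{I_0J_0K_0}$. If
$d(V_-)\preceq d(M)$, then $M$ is a maximizer with the dimension of $V_-$, and so
$M=V_-$. Thus the three Schubert varieties meet in a single point, and Kleiman's
transversality theorem gives $c_{I_0J_0K_0}=1$. The same argument applies to
$V_+$.

Fix a triple with coefficient one. The pairs consisting of three flags and a
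subspace $M$ with exactly this profile form an irreducible variety, which maps
birationally to the variety of triples of flags. Every choice of induced flags on
$M$ and on $V/M$ occurs. Hence these are generic when the flags on $V$ are. Apply
this to $V_-$, and then to the greatest maximizer $V_+/V_-$ in $V/V_-$.

Finally, the polyhedron described in the last assertion contains $\Pi_n$. Each of
its vertices is exposed by a weight, and therefore has the form $d(V_-)$. This
gives the opposite inclusion.
\end{proof}

Every face $\Phi$ of $\Pi_n$ is exposed by an integral weight $\theta$. It is
obtained from the convex hull of the profiles of the maximizers by decreasing the
inactive coordinates arbitrarily. In particular, the steps used in the definition
of rigidity are the active ones.

A \emph{$\theta$-space} is a finite dimensional space $S$ with three increasing
families of subspaces $S_s$, indexed by the active steps. Its \emph{dimension
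vector} $\underline S$ lists $\dim S$ and the numbers $\dim S_s$. Its \emph{slope}
is $\theta(S)/\dim S$. It is \emph{semistable} (respectively, \emph{stable}) if
all nonzero proper subspaces have smaller or equal (respectively, strictly
smaller) slope. The space $V_+/V_-$ is semistable of slope zero. The quotients of
a maximal chain of maximizers are its Jordan--H\"older factors, which we call
\emph{stable factors}. By the Harder--Narasimhan filtration, this chain extends
to a chain from $0$ to $V$ with stable quotients, of positive slope below $V_-$
and of negative slope above $V_+$.

A $\theta$-space is a representation of a star-shaped quiver, with central vertex
$0$ and with one vertex for each active step. Semistability and stability at slope
zero agree with the usual notions for quivers. Indeed, the weights on the arms are
positive, so a subrepresentation of weight zero consists of a subspace and its
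intersections with the $S_s$. The Euler form of the quiver is
\begin{equation}\label{eq:euler}
\chi(x,y)=x_0y_0-\sum_{s\text{ active}}(x_s-x_{s^-})(y_0-y_s),
\end{equation}
where $s^-$ is the preceding active step of the same flag, and $x_{s^-}=0$ if
there is none. A stable space has only scalar endomorphisms. Hence
$\chi(\underline S,\underline S)=1-\dim\operatorname{Ext}^1(S,S)$, and $S$ is
rigid exactly when this number is one.

We need the following known results for an integral weight $\theta$.
\begin{enumerate}
\item[(A)] (Kempf--Ness; see \cite{Kly,Tot}.) A stable space $S$ of slope zero
has an inner product for which the orthogonal projections $p_s$ onto $S_s$ satisfy
$\sum_s\theta_sp_s=\theta_01$.
\item[(B)] (King \cite{King}.) The semistable representations of slope zero with a
given dimension vector have a moduli space. Its points correspond to the
isomorphism classes of direct sums of stable representations.
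\item[(C)] (\cite{King} and \cite[Theorem 1]{DW1}.) If $S$ is semistable of slope
zero, there are a representation $Z$ and $m\ge1$ such that
$\chi(\underline Z,\cdot)=m\theta$ on vectors supported where $\underline S$ is,
and such that the map
\[
D_S:\bigoplus_x\Hom(Z_x,S_x)\to\bigoplus_{a:x\to y}\Hom(Z_x,S_y),\qquad
(\psi_x)\mapsto(S_a\psi_x-\psi_yZ_a),
\]
is invertible. Here $S_x$ and $S_a$ denote the spaces and maps of $S$.
\item[(D)] (\cite[Sections 3 and 4]{DW2}.) Let $w_1,\dots,w_l$ be the distinct
dimension vectors of the stable factors of a generic semistable representation of
slope zero. They are linearly independent, and can be ordered so that
$\chi(w_i,w_j)=0$ for $i<j$. If $w_j$ occurs more than once, then
$\chi(w_j,w_j)\in\{0,1\}$.
\end{enumerate}
Statements (B) and (D) hold for real weights too. Only the active steps and the
signs of $\theta$ on finitely many integer vectors matter, and these can be matched
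by an integral weight.

\begin{lem}\label{lem:rigid}
If the isomorphism class of a semistable space $W$ of slope zero is open, then all
its stable factors are rigid.
\end{lem}

\begin{proof}
The orbit of $W$ is dense, so the moduli space in (B) is a point. If a factor $S$
is not rigid, there are infinitely many nonisomorphic stable spaces with dimension
vector $\underline S$. Substituting them for $S$ in the direct sum of the factors
produces infinitely many points of the moduli space.
\end{proof}

\section{Stable Spaces in a Finite Factor}

Traces on matrix algebras over a finite factor are obtained by summing the traces
of the diagonal entries. We begin with a way to make a projection block diagonal.

\begin{lem}\label{lem:graded}
Let $z_1,\dots,z_m$ be a partition of unity. To every projection $P$ one can
associate projections $P_k\le z_k$ such that $\sum_k\tau(P_k)=\tau(P)$, and
\[
\sum_k\tau(P_k\wedge Q)\ge\tau(P\wedge Q)
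\]
for every projection $Q$ which commutes with the partition.
\end{lem}

\begin{proof}
Set $y_k=z_1+\dots+z_k$, and let $P_k$ be the range projection of
$z_k(P\wedge y_k)$. Then $\tau(P_k)=\tau(P\wedge y_k)-\tau(P\wedge y_{k-1})$, which
gives the first assertion. The second follows from the first, applied to
$P\wedge Q$, because $(P\wedge Q)_k\le P_k\wedge Q$.
\end{proof}

\begin{lem}\label{lem:amplify}
Let $S$ be a stable $\theta$-space of slope $\mu$, and let $\N$ be a finite factor.
Equip $\End(S)\otimes\N$ with the steps $S_s\otimes1$. Every projection $P$ in this
algebra satisfies $\theta(P)\le\mu\tau(P)$, and equality implies that $P=1\otimes f$
for some $f\in\N$.
\end{lem}

\begin{proof}
Changing $\theta_0$, we may take $\mu=0$. The weights with the same active steps
for which $S$ is stable of slope zero form a relatively open rational cone. So
$\theta$ is a positive combination of integral weights of this kind, and it
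suffices to treat those. A change of inner product on $S$ affects neither the
traces of subspaces nor the conclusion. Using (A),
\[
\theta(P)\le\sum_s\theta_s\tau(P(p_s\otimes1))-\theta_0\tau(P)=0.
\]
Equality forces $\tau(P\wedge(p_s\otimes1))=\tau(P(p_s\otimes1))$, so $P$ commutes
with each $p_s\otimes1$. A subspace of $S$ reducing all the $p_s$ has weight zero,
and is therefore trivial. Thus the $p_s$ generate $\End(S)$, and
$P\in1\otimes\N$.
\end{proof}

The next result is the source of exact solutions. Its hypothesis on $c$ is an
inequality, while its conclusion is an equality.

\begin{prop}\label{pr:extract}
Let $S$ be a stable $\theta$-space of slope zero. Let $U\le P$ be projections in
$\A$ such that $\theta(R)\le\theta(U)$ for every $R\ge U$. If $0\le c\le n$ and
\[
c\le\chi\bigl(\underline S,\pi_\theta(d(P)-d(U))\bigr),
\]
there is a projection $R$ with $U\le R\le P$ and
$\pi_\theta(d(R)-d(U))=c\underline S$.
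\end{prop}

\begin{proof}
Let $\A$ act on $H$. Set $Y=P-U$, with its induced steps $Y_s$, and let
$y=\pi_\theta(d(P)-d(U))$. Every subprojection of $Y$ has weight at most zero.

A basis $b_1,\dots,b_k$ of $S$ identifies the linear maps $S\to YH$ with $(YH)^k$.
Consider the maps which send $S_s$ into $Y_sH$ for the active steps of one flag.
They form the range of a projection in $M_k(\A)$. A basis adapted to that flag
shows that the codimension of this projection in $Y\otimes1$ is the contribution
of the flag to the sum in (\ref{eq:euler}). The maps which respect all three flags
therefore form the range of a projection of trace at least
$\chi(\underline S,y)\ge c$.

Choose $e\in\A$ with $\tau(e)=c$, and a column $v=(v_1,\dots,v_k)^{\rm t}$ over
$\A$ with $v^*v=e$ whose range consists of such maps. The operator
\[
\Psi:S\otimes eH\to YH,\qquad\Psi(b_i\otimes\xi)=v_i\xi,
\]
sends $S_s\otimes eH$ into $Y_sH$. Let $L$ and $R'$ be the projections onto its
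kernel and onto the closure of its range. Then
\[
\tau(R')=ck-\tau(L),\qquad
\tau(R'\wedge Y_s)\ge c\dim S_s-\tau(L\wedge(S_s\otimes e)).
\]
Hence $0\ge\theta(R')\ge c\theta(S)-\theta(L)=-\theta(L)$. Lemma \ref{lem:amplify}
shows that $L=1\otimes f$ with $f\le e$. This means $vf=0$, so $f=0$. Now
$\tau(R')=ck$ and $\tau(R'\wedge Y_s)\ge c\dim S_s$. These are equalities because
$\theta(R')\le0$. Take $R=U+R'$.
\end{proof}

\section{Almost Decomposable Flags and Convexity}

We first justify the examples mentioned in the introduction. Let a countable group
$G$ act freely and ergodically on a diffuse probability space $\Omega$, preserving
the measure. Suppose that $\Omega$ has finite partitions, with mesh tending to
zero, such that for each $g\in G$ the set of points which $g$ moves to a different
cell has measure tending to zero. Such partitions exist for $G=\mathbb Z$ by
Rokhlin's lemma, for amenable groups by \cite{OW}, and for actions which are not
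strongly ergodic by \cite{JS}. Any matrix $x$ whose entries are finite sums
$\sum f_gu_g$ then differs, by an operator of small rank, from a matrix $x'$
commuting with the partition. The $\rho$-distance between the range projections of
$x$ and $x'$ is at most twice that rank. Thus the range projections of all such
matrices of a given size form an almost decomposable family.

Return now to a general $\A$. Fix $\mathcal D$ and partitions as in the definition,
and let $\LL$ be the set of all projections which satisfy condition (2) there. The
operations $\wedge$, $\vee$ and $P\mapsto1-P$ are Lipschitz for $\rho$, so $\LL$ is
closed under them. The algebra $\mathcal D$ is diffuse, and thus contains a
continuous chain $(D_t)$ of projections from $0$ to $1$. If $P\le Q$ belong to
$\LL$, the projections $(P\vee D_t)\wedge Q\in\LL$ assume every trace between
$\tau(P)$ and $\tau(Q)$.

\begin{lem}\label{lem:inL}
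If the flags lie in $\LL$ and $c_{IJK}=1$, there is a solution in $\LL$.
\end{lem}

\begin{proof}
The proof of Theorem \ref{th:one} in \cite[Section 5]{BCDLT} is an induction
with two kinds of moves. One replaces the flags by their complements. The other
passes to the corner cut by a projection already constructed, and chooses there
flags subordinate to the intersections with the old ones. In the initial case the
solution is a member of a flag. These constructions use only lattice operations,
complements, and the choice of a projection of given trace between two comparable
ones. All of these can be performed in $\LL$.
\end{proof}

For a projection $U$, let $\mathcal C(U)$ be the closure of the set of vectors $x$
such that $x\preceq d(P)$ for some projection $P\ge U$ in $\A$.

\begin{prop}\label{pr:convex}
If $U$ and the flags lie in $\LL$, then $\mathcal C(U)$ is convex.
\end{prop}

\begin{proof}
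Fix $P^0,P^1\ge U$ and $\varepsilon>0$. Let $Q$ range over the steps and $U$.
Choose a partition $(z_k)$ with $\tau(z_k)<\varepsilon$, and projections
$\widetilde Q$ commuting with it such that $\rho(Q,\widetilde Q)<\varepsilon$. With
the notation of Lemma \ref{lem:graded}, set
\[
x_k^a=\bigl(\tau(P_k^a),(\tau(P_k^a\wedge\widetilde Q))_Q\bigr)\in[0,\varepsilon]^N,
\qquad a=0,1,\quad N=3n-1.
\]
Consider the polytope of families $t_k\in[0,1]$ satisfying
\[
\sum_k\bigl((1-t_k)x_k^0+t_kx_k^1\bigr)=\tfrac12\sum_k(x_k^0+x_k^1).
\]
An extreme point has at most $N$ nonintegral coordinates. Round these to obtain
$a_k\in\{0,1\}$, and put $R=\sum_kP_k^{a_k}$. Then $\tau(R)$ is within
$N\varepsilon$ of $\frac12(\tau(P^0)+\tau(P^1))$, and Lemma \ref{lem:graded} gives
\[
\tau(R\wedge Q)\ge\tfrac12\bigl(\tau(P^0\wedge Q)+\tau(P^1\wedge Q)\bigr)
-(N+2)\varepsilon.
\]
The case $Q=U$ shows that $\tau(R\vee U)\le\tau(R)+(N+2)\varepsilon$. Using
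$R\vee U$ and letting $\varepsilon\to0$, we see that the closed set $\mathcal C(U)$
contains the midpoint of any two of its elements.
\end{proof}

\begin{prop}\label{pr:contains}
Assume that the flags lie in $\LL$, and let $V_-\subset V$ be as in Lemma
\ref{lem:generic}. There is $U\in\LL$ such that $d(V_-)\preceq d(U)$, and
$d(M)\in\mathcal C(U)$ for every subspace $M\supset V_-$ of $V$.
\end{prop}

\begin{proof}
Let $U\in\LL$ be a solution of the problem $(I_0,J_0,K_0)$, given by Lemma
\ref{lem:inL}. Set $n'=n-\dim V_-$; we may assume $n'>0$. Write
$i'=i-\varphi_{I_0}(i)$. The projections $\bar E_i=(E_i\vee U)-U$ satisfy
\[
i'-\tau(\bar E_i)=\tau(U\wedge E_i)-\varphi_{I_0}(i)\ge0.
\]
Refining them to a continuous chain, we obtain a flag $(E'_j)_{j=0}^{n'}$ in
$(1-U)\A(1-U)$ with $\bar E_i\le E'_{i'}$. For $P'\le1-U$,
\[
\tau((U+P')\wedge E_i)=\tau(U\wedge E_i)+\tau(P'\wedge\bar E_i)
\ge\varphi_{I_0}(i)+\tau(P'\wedge E'_{i'}).
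\]
Proceed in the same way with $\F$ and $\G$. If $d'$ denotes profiles relative to
the new flags, we have shown that
\[
d(V_-)+\iota(d'(P'))\preceq d(U+P'),
\]
where $\iota$ is the linear, order preserving map which reads the coordinate $i'$
in place of $i$. In $V$ we have the corresponding equality
$d(M)=d(V_-)+\iota(d'(M/V_-))$.

Theorem \ref{th:one}, applied in the corner, shows that
$d(V_-)+\iota(y)\in\mathcal C(U)$ for every vertex $y$ of $\Pi_{n'}$. By
Proposition \ref{pr:convex}, this holds for all $y\in\Pi_{n'}$. Since $V/V_-$ is
generic, $\Pi_{n'}$ contains $d'(M/V_-)$.
\end{proof}

\section{Construction of Exact Solutions}

We now prove that (1) implies (2) in Theorem \ref{th:main}. Write
$\varphi=\varphi_{IJK}$, and let $\Phi$ be the face of $\Pi_n$ containing $\varphi$
in its relative interior. Choose a weight $\theta$ exposing $\Phi$, with
corresponding subspaces $V_\pm$, and set $W=V_+/V_-$. Let $U$ be given by
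Proposition \ref{pr:contains}, and put $\mathcal C=\mathcal C(U)$. All maximizers
of $\theta$ contain $V_-$, and so $\Phi\subset\mathcal C$.

The set $\mathcal C$ depends on the flags in $\A$, and $\theta$ need not support it.
We therefore pass to a second weight. Let $\Lambda$ be the cone of linear
functionals whose maximum on $\mathcal C$ is attained at $\varphi$. These are
weights, because the step coordinates can be decreased freely in $\mathcal C$. Fix
$\sigma$ in the relative interior of $\Lambda$. Possibly $\sigma=0$. Write
$\pi=\pi_\sigma$.

\begin{lem}\label{lem:sigma}
With this notation, the following statements hold.
\begin{enumerate}
\item $\pi d(U)=\pi d(V_-)$, and $\sigma(R)\le\sigma(U)=\sigma(\varphi)$ for all
$R\ge U$.
\item As a $\sigma$-space, $W$ is semistable of slope zero. The distinct dimension
vectors $w_1,\dots,w_l$ of its stable factors can be ordered so that
$\chi(w_j,w_j)=1$ and $\chi(w_i,w_j)=0$ for $i<j$.
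\item $\pi(\varphi-d(U))=\sum_jc_jw_j$ with $0\le c_j\le n$.
\item If $\pi\xi$ is a linear combination of the $w_j$, then
$\operatorname{dist}(\varphi+t\xi,\mathcal C)=o(t)$ as $t\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\varphi$ is relatively interior to $\Phi\subset\mathcal C$, the weight
$\sigma$ is constant on $\Phi$. In particular, every step active for $\sigma$ is
active for $\theta$, and $\sigma(V_-)=\sigma(V_+)=\sigma(\varphi)$. Now (1) follows
from (\ref{eq:tight}) and $d(V_-)\preceq d(U)\in\mathcal C$.

The semistability in (2) follows because $d(M)\in\mathcal C$ for $M\supset V_-$. A
maximal chain of maximizers of $\theta$ consists of subspaces on which $\sigma$
equals $\sigma(\varphi)$. Its quotients are therefore semistable $\sigma$-spaces of
slope zero. They are rigid as $\theta$-spaces by hypothesis, and their isomorphism
classes remain open when some steps are forgotten. By Lemma \ref{lem:rigid}, all
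the stable factors of $W$ for $\sigma$ are rigid. Since $W$ is generic, (D)
provides the ordering.

If $M$ maximizes $\theta$, then $M/V_-$ is a subspace of $W$ on which $\sigma$
vanishes. Thus $\pi(d(M)-d(V_-))$ is a nonnegative combination of the $w_j$. The
vector $\pi\varphi$ is a convex combination of such vectors $\pi d(M)$, and (3)
follows. The bound $c_j\le n$ is read from the coordinate $0$.

For (4), let $\sigma'\in\Lambda$. Then $\sigma-\varepsilon\sigma'\in\Lambda$ for
small $\varepsilon>0$. Consequently, steps active for $\sigma'$ are active for
$\sigma$, and $\sigma'$ is constant on the set where $\sigma$ attains its maximum
over $\mathcal C$. Each $w_j$ is the image under $\pi$ of a difference of two points
in that set. Hence $\sigma'(\xi)=0$ for all $\sigma'\in\Lambda$. The polar of the
normal cone $\Lambda$ is the closed tangent cone of $\mathcal C$ at $\varphi$. It
therefore contains $\xi$, which is the assertion.
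\end{proof}

Choose positive numbers $\eta_1,\dots,\eta_l$ successively so that
\[
\gamma_j:=\eta_j+\sum_{i<j}\eta_i\chi(w_j,w_i)>0.
\]
Define $\xi$ by $\pi\xi=\sum_j\eta_jw_j$, and $\xi_s=\xi_0+1$ for the steps which are
inactive for $\sigma$. By part (4) of the lemma, there are projections $P_t\ge U$
and vectors $x_t\preceq d(P_t)$ with $x_t=\varphi+t\xi+o(t)$. We have
$\sigma(P_t)\le\sigma(\varphi)=\sigma(x_t)+o(t)$, so that
\begin{equation}\label{eq:Pt}
\pi(d(P_t)-d(U))=\sum_j(c_j+t\eta_j)w_j+o(t).
\end{equation}
For small $t$ we construct projections
\[
U=U_0\le U_1\le\dots\le U_l\le P_t,\qquad\pi(d(U_j)-d(U_{j-1}))=c_jw_j.
\]
Suppose that $U_{j-1}$ has been found. Then $\sigma(U_{j-1})=\sigma(\varphi)$, so
$\sigma(R)\le\sigma(U_{j-1})$ for all $R\ge U_{j-1}$. By (\ref{eq:Pt}) and part (2)
of the lemma,
\[
\chi\bigl(w_j,\pi(d(P_t)-d(U_{j-1}))\bigr)=c_j+t\gamma_j+o(t).
\]
The left side does not depend on the choices made for $U_1,\dots,U_{j-1}$, and it
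exceeds $c_j$ for small $t$. Proposition \ref{pr:extract}, applied to $\sigma$ and to
a stable factor with dimension vector $w_j$, yields $U_j$.

The projection $P=U_l$ satisfies $\pi d(P)=\pi\varphi$. Thus it has trace $r$ and
meets the active steps as required. Moreover, $\tau(P_t-P)=t\xi_0+o(t)$. For an
inactive step we obtain
\[
\tau(P\wedge Q_s)\ge\tau(P_t\wedge Q_s)-\tau(P_t-P)\ge\varphi_s+t+o(t),
\]
which exceeds $\varphi_s$ for small $t$. Therefore $P$ is a solution.

\section{Operators Without Invariant Projections}

Clearly (2) implies (3) in Theorem \ref{th:main}. For the remaining implication we
deform a stable space, using the operator of Theorem \ref{th:T} as the parameter.

Let $\theta$ be integral, and let $S$ be a stable space of slope zero which is not
rigid. Choose linear maps $B_a$, one for each arrow, which represent a nonzero class
in $\operatorname{Ext}^1(S,S)$. Let $S(\lambda)$ be the representation with maps
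$S_a+\lambda B_a$. With $\N\subset B(H)$ and $T$ as in Theorem \ref{th:T}, let $S(T)$
have spaces $S_x\otimes H$ and maps $S_a\otimes1+B_a\otimes T$. Since $T$ is
quasinilpotent, $f\mapsto f(T)$ is a homomorphism on germs of holomorphic matrix
functions at $0$. In particular, the maps of $S(T)$ are left invertible. Their
compositions along the arms define steps in $\End(S)\otimes\N$, with dimension vector
$\tau(1_\N)\underline S$. These steps are ranges of matrices of polynomials in $T$,
and so they are almost decomposable.

\begin{prop}\label{pr:ST}
Relative to the steps of $S(T)$, every projection $P\in\End(S)\otimes\N$ other than
$0$ and $1$ satisfies $\theta(P)<0$.
\end{prop}

\begin{proof}
Take $Z$ as in (C), and identify $\bigoplus_xS_x$ with $\C^N$. Bases of the spaces
$Z_x$ split $D_{S(\lambda)}^{-1}$ into blocks, each mapping some $S_y$ to some $S_x$.
Let $\mathcal B$ be the algebra of germs with values in $M_N(\C)$ generated by these
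blocks, by the maps $S_a+\lambda B_a$, and by the projections onto the $S_x$.

We claim that $\mathcal B$ maps onto $M_N(\C[\lambda]/(\lambda^2))$. A subspace of
$\C^N$ invariant under the values of $\mathcal B$ at $0$ is a subrepresentation $S'$
for which $D_{S'}$ is bijective. Then $\theta(\underline{S'})=0$, so $S'$ is $0$ or
$S$. By Burnside's theorem, evaluation at $0$ maps $\mathcal B$ onto $M_N(\C)$. Its
kernel, taken modulo $\lambda^2$, is a sub-bimodule of $\lambda M_N(\C)$. If this
bimodule were zero, the image of $\mathcal B$ modulo $\lambda^2$ would be a
semisimple algebra. The self-extension of $S$ defined by $(B_a)$ would then split.
This proves the claim.

Suppose now that $\theta(P)\ge0$. Let $X_x\subset S_x\otimes H$ be the inverse image
of the range of $P$ under the map from $x$ to the central vertex. These spaces form
a subrepresentation $X$ of $S(T)$, with dimension vector $\pi_\theta d(P)$. The
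operator $D_{S(T)}$ is invertible, so its restriction $D_X$ is injective with closed
range. The dimension of the domain of $D_X$ exceeds that of its target by
$m\theta(P)\ge0$. Hence $D_X$ is onto. It follows that $\mathcal X=\bigoplus_xX_x$ is
invariant under $f(T)$ for all $f\in\mathcal B$.

Let $\mathcal B'\supset\mathcal B$ be the algebra of all germs with this invariance
property. If $f\in\mathcal B'$ and $h$ is holomorphic near the spectrum of $f(0)$,
then $h\circ f\in\mathcal B'$. Indeed, $f(T)$ has the same finite spectrum as $f(0)$,
and $h$ is a uniform limit of polynomials near that set.

Choose $f\in\mathcal B'$ such that $f(0)$ has distinct eigenvalues, and an invertible
germ $g$ such that $g^{-1}fg$ is diagonal. Replace $\mathcal X$ by
$g(T)^{-1}\mathcal X$ and $\mathcal B'$ by $g^{-1}\mathcal B'g$. The functional
calculus now puts the diagonal matrix units $e_{ii}$ in $\mathcal B'$. By the claim,
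$\mathcal B'$ contains $u_ie_{ii}$ with $u_i(\lambda)=\lambda+O(\lambda^2)$. Applying
the inverse function of $u_i$ gives $\lambda e_{ii}\in\mathcal B'$. So $\mathcal B'$
contains $\lambda1$, and with it all scalar germs. It also contains $v_{ij}e_{ij}$
with $v_{ij}(0)=1$, and hence every $e_{ij}$. Therefore
$\mathcal X=\C^N\otimes pH$, where $p\in\N$ is an invariant projection for $T$. Thus
$p$ is $0$ or $1$, and so is $P$.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. Let $\A$ have separable
predual, and assume that (1) fails for $\varphi=\varphi_{IJK}$.

Suppose first that $\varphi\notin\Pi_n$. Choose an integral weight $\theta$ with
$\theta(\varphi)>\theta(V_-)$. Let $S^1,\dots,S^q$ be the stable quotients of the
chain from $0$ to $V$ described in Section 1. Write $\A=M_n(\C)\otimes\N$, and use as
active steps those of $\bigoplus_a(S^a\otimes1)$. They have the correct traces.
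Complete them to flags commuting with $1\otimes\N$, which are almost decomposable.

Given a projection $P$, let $P_a$ be the components provided by Lemma
\ref{lem:graded} for this direct sum. By Lemma \ref{lem:amplify},
\begin{equation}\label{eq:bound}
\theta(P)\le\sum_a\theta(P_a)\le\sum_a\max\{0,\theta(S^a)\}=\theta(V_-).
\end{equation}
A solution would satisfy $\theta(P)\ge\theta(\varphi)$, so there is none.

Suppose next that $\varphi$ is relatively interior to a face $\Phi$ which is not
rigid, and let the integral weight $\theta$ expose $\Phi$. Some stable factor $S$ of
$V_+/V_-$ is not rigid. Assume that its dimension vector $w$ occurs $k$ times. By the
linear independence in (D), the coefficient $\kappa(x)$ of $w$ in
$\pi_\theta(x-d(V_-))$ is a well defined affine function on $\Phi$. It takes values in
$[0,k]$, and its values at $d(V_-)$ and $d(V_+)$ are $0$ and $k$. Hence
\begin{equation}\label{eq:kappa}
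0<\kappa(\varphi)<k.
\end{equation}
Form the direct sum as before, but replace the $k$ summands of dimension vector $w$
by a single copy of $S(T)$. It is placed in the corner of $\A$ which they occupied,
written as $\End(S)\otimes\N_1$ with $\tau(1_{\N_1})=k$. The resulting steps have the
correct traces and are almost decomposable. Complete them to flags inside the
corresponding lattice $\LL$.

By Proposition \ref{pr:ST}, the estimate (\ref{eq:bound}) remains valid. If $P$ is a
solution, then $\theta(P)\ge\theta(\varphi)=\theta(V_-)$, and equality holds
throughout. By (\ref{eq:tight}),
\[
\pi_\theta\varphi=\sum_a\pi_\theta d(P_a).
\]
The equality cases are as follows. The component $P_a$ is everything in a summand of
positive slope, and zero in a summand of negative slope. In a summand $S^a\otimes1$ of
slope zero it contributes a multiple of $\underline{S^a}$, and $\underline{S^a}\ne w$.
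In $S(T)$ it contributes $0$ or $kw$. Thus $\kappa(\varphi)\in\{0,k\}$, contrary to
(\ref{eq:kappa}). The proof of Theorem \ref{th:main} is complete.

\section{Examples}

We first describe the obstruction for problems which are classically solvable.

\begin{prop}\label{pr:iso}
Assume that $c_{IJK}>0$, and that the smallest face containing $\varphi_{IJK}$ is not
rigid. Let $w$ be the dimension vector of a stable factor of $V_+/V_-$ which is not
rigid, occurring $k$ times. Then $\chi(w,w)=0$, so that the stable spaces with
dimension vector $w$ depend on one parameter. For every solution $M\subset V$, the
vector $w$ occurs $j$ times among the factors of $M/V_-$, where $0<j<k$.
\end{prop}

\begin{proof}
By (\ref{eq:tight}), $M$ maximizes $\theta$ and $\pi_\theta d(M)=\pi_\theta\varphi_{IJK}$.
Thus $j=\kappa(\varphi_{IJK})$, and (\ref{eq:kappa}) gives $0<j<k$. In particular
$k\ge2$. By (D), $\chi(w,w)=0$.
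\end{proof}

The simplest rigid case is the following. Assume that $0<r<n$ and
\begin{equation}\label{eq:below}
\varphi_I(i),\ \varphi_J(i),\ \varphi_K(i)<\frac{ri}{n},\qquad0<i<n.
\end{equation}
The polyhedron $\Pi_n$ contains the segment from $0$ to $d(V)$, so $\varphi_{IJK}$ is an
interior point. No step is active, and the stable factors are lines. Condition (1) of
Theorem \ref{th:main} is satisfied.

\begin{proof}[Proof of Corollary \ref{cor:family}]
Write $I=\{i_1<\dots<i_r\}$. The numbers $i_\ell-\ell$ form an arithmetic progression
with difference $k$ and mean $2(n-r)/3$. In the $r$-dimensional irreducible
representation of $SU(2)$, take the spin operators along three unit vectors with sum
zero. Multiplying them by $k$ and adding $2(n-r)/3$, we obtain selfadjoint matrices
with eigenvalues $i_\ell-\ell$ and with sum $2(n-r)1$. By Horn's criterion, as recalled
in \cite[Section 1]{BCDLT}, $c_{IJK}>0$.

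The inequalities (\ref{eq:below}) amount to $(k+1)r<n$, that is, to $r>3$. In this case
Theorem \ref{th:main} provides the solutions. Summation by parts shows that the Horn
inequality associated with $(I,J,K)$ is strict unless all three matrices are scalar. On
the other hand, triples with coefficient one define facets of the Horn cone \cite{KTW}.
Hence $c_{IJK}>1$.

For $r=3$ we have $n=3(k+1)$. Give weight one to the steps of dimensions $k+1$ and
$2(k+1)$ in each flag, and set $\theta_0=3$. The quiver is $\widetilde E_6$, and $\theta$
is its defect. The generic space $V$ is a direct sum of $k+1$ nonisomorphic stable spaces
of dimension three, with a common dimension vector $w$ satisfying $\chi(w,w)=0$. Since
$\pi_\theta\varphi_{IJK}=w$, a solution in $V$ must be one of these summands. If there
were only one solution, its class would be a point, and the vector $\varphi_{IJK}$ would
yield a facet of the Horn cone as above. This is impossible, because summation by parts
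shows that equality in the Horn inequality forces the eigenvalues to be constant between
active steps. Thus $c_{IJK}>1$.

The face exposed by $\theta$ projects under $\pi_\theta$ onto the segment $[0,(k+1)w]$.
It contains the segment from $0$ to $d(V)$, and (\ref{eq:below}) holds at the inactive
steps. So $\varphi_{IJK}$ is relatively interior to this face, which is not rigid.
Theorem \ref{th:main} gives flags without a solution.
\end{proof}

Finally, condition (1) does not require the classical problem to be solvable. For $n=2r+1$,
the sets $I=J=K=\{3,5,\dots,2r+1\}$ satisfy (\ref{eq:below}). Their total codimension
$3r(r-1)/2$ exceeds $r(n-r)$ as soon as $r\ge6$. Generic flags in $\C^n$ then have no
solution, while all almost decomposable flags in a II$_1$ factor have one.

\begin{thebibliography}{99}

\bibitem{BKT} P. Baumann, J. Kamnitzer, and P. Tingley, \emph{Affine Mirkovi\'c--Vilonen
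polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem{Bel} P. Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set},
Compositio Math. \textbf{129} (2001), 67--86.

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li, and D. Timotin,
\emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary
finite factor}, J. Funct. Anal. \textbf{258} (2010), 1579--1627.

\bibitem{BLT} H. Bercovici, W. S. Li, and D. Timotin, \emph{A family of reductions for
Schubert intersection problems}, arXiv:0909.0908.

\bibitem{Chan} T.-K. Chan, \emph{A negative answer to the relative invariant subspace
problem for type II and III factors}, arXiv:2612.20029.

\bibitem{CD} B. Collins and K. Dykema, \emph{On a reduction procedure for Horn inequalities
in finite von Neumann algebras}, arXiv:0711.3930.

\bibitem{DW1} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for
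Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{DW2} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations},
Ann. Inst. Fourier \textbf{61} (2011), 1061--1131.

\bibitem{Elek} G. Elek, \emph{Infinite dimensional representations of finite dimensional
algebras and amenability}, arXiv:1512.03959.

\bibitem{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, arXiv:1909.10151.

\bibitem{JS} V. F. R. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and
approximate finiteness}, Amer. J. Math. \textbf{109} (1987), 91--114.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Kly} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian
operators}, Selecta Math. \textbf{4} (1998), 419--445.

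\bibitem{KTW} A. Knutson, T. Tao, and C. Woodward, \emph{The honeycomb model of
$GL_n(\C)$ tensor products. II}, J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem{OAI} OpenAI, \emph{Invariant-projection counterexamples for every irrational
rotation}, preprint, 2026, github.com/openai/math.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions.
I. The Rohlin lemma}, Bull. Amer. Math. Soc. \textbf{2} (1980), 161--164.

\bibitem{Rei} M. Reineke, \emph{Dimension expanders via quiver representations},
arXiv:2202.07334.

\bibitem{Tot} B. Totaro, \emph{Tensor products of semistables are semistable}, Geometry and
Analysis on Complex Manifolds, World Scientific, 1994, 242--250.

\end{thebibliography}

\end{document}
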